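\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title[Semigroups of normal surface singularities]{On the Frobenius number and the classification of semigroups of normal surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\'aszl\'o and N\'emethi identified the semigroups of Seifert integral homology spheres with the strongly flat ones, and found a formula for the Frobenius number in the Seifert rational homology sphere case. We extend both results. Their expression bounds from above the Frobenius number attached to any exceptional curve of any normal surface singularity. It is exact for all analytic structures if the graph is almost rational at that curve, and for integral homology sphere links this condition is also necessary. A variant is exact at the nodes of all splice quotients. Then we classify the semigroups of Seifert rational homology spheres by means of integral factorial ratios, and prove that their proportion among the numerical semigroups of genus $g$ tends to a limit strictly between $0$ and $1$.
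\end{abstract}

\maketitle

\section{Introduction}

Let $E_v$ be an exceptional curve in a resolution of a complex normal surface singularity $(X,o)$. The vanishing orders of holomorphic functions along $E_v$ form a numerical semigroup $\cS_v^{an}$. It is contained in a semigroup $\cS_v^{top}$ which depends only on the resolution graph, namely the projection of the Lipman cone. One would like to know the Frobenius numbers of these semigroups, and also which numerical semigroups arise in this way.

L\'aszl\'o and N\'emethi \cite{LN} treated the central curve of a weighted homogeneous singularity whose link $M$ is a rational homology sphere. There the two semigroups agree, and are denoted by $\cS_M$. They proved that the integral homology spheres give precisely the strongly flat semigroups, and that in general the Frobenius number of $\cS_M$ is
$$m_v\big(Z_K+E_v^*-s_{[Z_K+E_v^*]}\big)-1,$$
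a number computable from the graph by Laufer's algorithm (the notation is explained in \ref{ss:not}).

In the first part of this note we determine how far this formula reaches. We show that it is an upper bound for the Frobenius number of $\cS_v^{an}$ with no hypothesis on the singularity, the link or the vertex (Theorem \ref{thm:bound}). If the graph is almost rational at $v$, then equality holds for every analytic structure. Thus the Frobenius number is topological, although the semigroup need not be. For integral homology sphere links the converse holds too, and there is an equivariant converse for all rational homology sphere links (Theorem \ref{thm:AR}). At the nodes of an arbitrary splice quotient the formula becomes exact once anti-nef cycles are replaced by monomial cycles (Theorem \ref{thm:SQ}).

The second part concerns the classification of the semigroups $\cS_M$, which is Question 1 of \cite{LN}. We characterize them by a closure property with respect to integral ratios of factorials (Theorem \ref{thm:class}). Then we prove that they have a density among all numerical semigroups ordered by genus, and that this density lies strictly between $0$ and $1$. A positive proportion is missed even if all analytic structures on the star-shaped graphs are allowed. On the other hand, almost every numerical semigroup is an intersection of semigroups $\cS_M$ (Theorem \ref{thm:dens}).

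The tools of the first part are duality on a partial resolution and a gluing of symmetric monoids along the graph. The second part uses linear programming duality, a local--global principle and a random construction.

\section{The Frobenius problem and representable semigroups}

\subsection{}\label{ss:sf}
For a numerical semigroup $S$ let $f_S$ be the largest integer not in $S$, so that $f_{\Z_{\geq0}}=-1$. The multiplicity of $S$ is its least positive element, and the genus is the number of gaps. The quotient $S/n$ is $\{\ell\,:\,n\ell\in S\}$.

Let $\alpha_1,\dots,\alpha_d$ be pairwise coprime with product $\alpha$. The semigroup generated by the numbers $\alpha/\alpha_i$ is called \emph{strongly flat} \cite{RChW}. Every integer has a unique expression
\begin{equation}\label{eq:nf}
k\alpha+\textstyle\sum_i r_i\alpha/\alpha_i\qquad(k,r_i\in\Z,\ 0\leq r_i<\alpha_i),
\end{equation}
and it lies in this semigroup if and only if $k\geq 0$.

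\subsection{}\label{ss:rep}
A negative definite Seifert rational homology sphere $M$ is given by an integer $b_0$ and $d\geq3$ coprime pairs $0<\omega_i<\alpha_i$ with $|e|:=b_0-\sum_i\omega_i/\alpha_i>0$. Its graph is star-shaped, with central vertex $v_0$. By Pinkham's description of the graded ring \cite{Pinkham},
\begin{equation}\label{eq:N}
\cS_M=\{\ell\,:\,N(\ell)\geq0\},\qquad N(\ell)=b_0\ell-\textstyle\sum_i\lceil\ell\omega_i/\alpha_i\rceil .
\end{equation}
These semigroups are called \emph{representable}.

Since \cite{LN}, Baja and L\'aszl\'o \cite{BL} have shown that the representable semigroups are the quotients of the flat ones. Baja, L\'aszl\'o and N\'emethi \cite{BLN} computed their genus and asked which properties obstruct representability. Baja, L\'aszl\'o and Nagy \cite{BLNa} proved that intersections of proportionally modular semigroups are representable, and recorded as unknown whether representability is preserved by intersections.

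Concerning the Frobenius number, Cogolludo-Agust\'in, L\'aszl\'o, Mart\'in-Morales and N\'emethi obtained the analogous formula for the conductor of a curve on a rational singularity, see the account in \cite[Remark 3.2]{BLN}. For splice type singularities with integral homology sphere link, the symmetry and the conductor of the semigroups involved go back to Neumann and Wahl \cite{NW2}, see also \cite{AMO}. An inequality similar in spirit to Theorem \ref{thm:bound} was proved for arithmetical graphs by Lorenzini \cite{Lor}.

\section{Normal surface singularities}

\subsection{Notations and preliminaries}\label{ss:not}
Fix a good resolution $\widetilde X\to X$ of a small Stein representative of $(X,o)$, with graph $\Gamma$ and exceptional divisor $E=\sum_uE_u$. Let $g_u$ be the genus of $E_u$, and put $b_u=-E_u^2$. The $E_u$ generate the lattice $L$. The dual lattice $L'\subset L\otimes\mathbb Q$ is generated by the cycles $E_u^*$ with $(E_u^*,E_w)=-\delta_{uw}$, all of whose coefficients are positive. We write $m_u(l')$ for the $E_u$-coefficient of $l'$, and $[l']$ for its class in $H=L'/L$.

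Define $Z_K\in L'$ by $(Z_K,E_u)=2-2g_u-b_u$, and put $\chi(l)=(Z_K-l,l)/2$. The link is a rational homology sphere if and only if $\Gamma$ is a tree and all $g_u=0$. In that case, with $\delta_u$ the valency of $u$,
\begin{equation}\label{eq:ZK}
Z_K=E+\textstyle\sum_u(\delta_u-2)E_u^*.
\end{equation}

The monoid $\cS'$ of anti-nef elements of $L'$ is generated by the $E_u^*$. In each class $h\in H$ it has a least element $s_h$, and $s_0=0$ \cite{NOSZ}. The least nonzero element $Z$ of $\cS'\cap L$ is the fundamental cycle, and it satisfies $\chi(Z)\leq1$. The graph is rational if and only if $\chi(l)\geq1$ for all integral $l>0$ \cite{Artin}.

\subsection{The semigroups of a vertex}
For a vertex $v$ set
$$\cS_v^{an}=\{\mathrm{ord}_{E_v}(\phi)\,:\,0\neq\phi\in\cO_{X,o}\},\qquad
\cS_{v,h}=\{m_v(l')\,:\,l'\in\cS',\ [l']=h\},$$
and $\cS_v^{top}=\cS_{v,0}$. The exceptional part of the divisor of a function is anti-nef, so $\cS_v^{an}\subset\cS_v^{top}$. Each $\cS_{v,h}$ is an $\cS_v^{top}$-module. Its Frobenius number is the largest element of $m_v(s_h)+\Z$ outside it. We abbreviate
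\begin{equation}\label{eq:c}
h_v:=[Z_K+E_v^*],\qquad c_v:=m_v(Z_K+E_v^*-s_{h_v})\in\Z.
\end{equation}
In the notation of \cite{LN}, $c_{v_0}-1=\gamma+1/|e|-\check s$.

The next fact is known \cite{NP}. We include the short argument.

\begin{lemma}\label{lem:real}
If the link is a rational homology sphere, then each element of $\cS_v^{top}$ belongs to $\cS_v^{an}$ for some singularity with graph $\Gamma$.
\end{lemma}
\begin{proof}
Let $0\neq l=\sum l_uE_u\in\cS'\cap L$. Since $(l,E_u)\leq0$, there is a section of $\cO_{\mathbb P^1}(b_ul_u)$ vanishing to order exactly $l_w$ at distinct points $p_{uw}$, one for each neighbour $w$ of $u$. It defines a function on the total space of $\cO_{\mathbb P^1}(-b_u)$, of degree $l_u$ on the fibres. In suitable coordinates at $p_{uw}$ the zero section is $y=0$ and the function is $x^{l_w}y^{l_u}$. Plumb thin neighbourhoods of the zero sections by interchanging these coordinates. The functions glue, and the union of the zero sections contracts to a normal point by \cite{Grauert}.
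\end{proof}

\section{An upper bound for the Frobenius number}

\subsection{} In this section the link is arbitrary.

\begin{thm}\label{thm:bound}
For every normal surface singularity, every good resolution and every vertex $v$,
$$f_{\cS_v^{top}}\leq f_{\cS_v^{an}}\leq m_v\big(Z_K+E_v^*-s_{[Z_K+E_v^*]}\big)-1 .$$
\end{thm}

\subsection{The proof of Theorem \ref{thm:bound}}\label{ss:pfbound}
The first inequality is clear. Let $\tau:\widetilde X\to Y$ contract the connected components of $\bigcup_{u\neq v}E_u$ to normal points. Let $C=\tau(E_v)$, a reduced irreducible projective curve, and fix $p\in C$ different from those points. For $\ell\in\Z$ consider the divisorial sheaf $\cI_\ell=\cO_Y(-\ell C)$, and the torsion free $\cO_C$-modules of rank one
$$\cF_\ell=\cI_\ell/\cI_{\ell+1},\qquad\cG_\ell=\omega_Y((\ell+1)C)/\omega_Y(\ell C).$$
Divisorial sheaves on a normal surface are Cohen--Macaulay, so $\mathcal Ext^1_Y(\cI_\ell,\omega_Y)=0$. Therefore $\cG_\ell=\mathcal Ext^1_Y(\cF_\ell,\omega_Y)=\mathcal Hom_C(\cF_\ell,\omega_C)$, and $H^0(\cG_\ell(p))$ is Serre dual to $H^1(\cF_\ell(-p))$.

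\begin{lemma}\label{lem:van}
If $H^0(\cG_\ell(p))\neq0$, then $\ell<c_v$.
\end{lemma}
\begin{proof}
Let $\sigma$ be a nonzero section. For each contracted component $E'$, represent the germ of $\sigma$ at $\tau(E')$ by a germ in $\omega_Y((\ell+1)C)$. Its pull-back $\eta$ is a nonzero meromorphic $2$-form near $E'$, holomorphic off $E$. Define $y\in L$ by $m_v(y)=\ell+1$ and $m_u(y)=-\mathrm{ord}_{E_u}\eta$ for $E_u\subset E'$.

Then $\eta$ is a holomorphic section of $\Omega^2_{\widetilde X}(y)$ near $E'$, with nonzero restriction to each $E_u\subset E'$. Hence $(y-Z_K,E_u)\geq0$ for $u\neq v$. The restrictions of the forms $\eta$ to $E_v$ extend $\sigma$ to a nonzero holomorphic section of $\Omega^2_{\widetilde X}(y)|_{E_v}(p)$. Hence $(y-Z_K,E_v)\geq-1$. These inequalities say that $Z_K+E_v^*-y\in\cS'$. Its class is $h_v$, so it is $\geq s_{h_v}$. Taking $E_v$-coefficients gives $\ell+1\leq c_v$.
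\end{proof}

Let $\ell\geq c_v$. By the lemma $H^1(\cF_\ell(-p))=0$, so the sequence $0\to\cF_\ell(-p)\to\cF_\ell\to\mathbb C_p\to0$ gives $H^0(\cF_\ell)\neq0$ and $H^1(\cF_\ell)=0$. By induction $H^1(\cI_\ell/\cI_{\ell+n})=0$ for all $n\geq1$. The sheaf $\cI_{\ell+n}/\cI_1^n\cI_\ell$ has finite support, so $H^1(\cI_\ell/\cI_1^n\cI_\ell)=0$ as well. The theorem on formal functions now yields
\begin{equation}\label{eq:van}
H^1(Y,\cI_\ell)=0\qquad(\ell\geq c_v).
\end{equation}
Consequently a nonzero section of $\cF_\ell$ lifts to $H^0(Y,\cI_\ell)$. The lift is holomorphic on $X\setminus o$, hence on $X$, and has order exactly $\ell$ along $E_v$. Thus $\ell\in\cS_v^{an}$. \qed

\subsection{The star-shaped case}
The same sheaves give a restriction which will be needed in Section \ref{s:dens}.

\begin{lemma}\label{lem:tail}
Let $(X,o)$ be any singularity whose graph is as in \ref{ss:rep}, and let $S=\cS_{v_0}^{an}$. Then $N\geq0$ on $S$, and for every $k\geq0$
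$$\sum_{\ell\geq k,\ \ell\notin S}(N(\ell)+1)\leq0 .$$
\end{lemma}
\begin{proof}
Near a contracted leg, $(Y,C)$ is a cyclic quotient of $\mathbb C^2$ with a coordinate axis. Thus $C\simeq\mathbb P^1$ and $\cF_\ell\simeq\cO_{\mathbb P^1}(N(\ell))$ for any analytic structure, see \cite[\S6]{TW}. Put $a_\ell=\dim H^0(\cI_\ell)/H^0(\cI_{\ell+1})$. The long exact sequence gives
$$N(\ell)+1-a_\ell=h^1(\cI_{\ell+1})-h^1(\cI_\ell).$$
By \eqref{eq:van} the sum over $\ell\geq k$ is $-h^1(\cI_k)\leq0$. If $\ell\notin S$, then $a_\ell=0$. If $\ell\in S$, then $0<a_\ell\leq h^0(\cF_\ell)$, so $N(\ell)\geq0$ and $N(\ell)+1-a_\ell\geq0$.
\end{proof}

\section{When is the bound attained?}

\subsection{} From now on the link is a rational homology sphere. Following \cite{NOSZ}, $\Gamma$ is \emph{almost rational at $v$} if it becomes rational when $b_v$ is made large enough. This holds at the centre of a star-shaped graph, at every vertex of a rational graph, and at a suitable vertex of an elliptic graph.

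\begin{thm}\label{thm:AR}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\Gamma$ is almost rational at $v$;
\item[(b)] $f_{\cS_{v,h}}=m_v(Z_K+E_v^*-s_{h_v-h})-1$ for every $h\in H$;
\item[(c)] the identity in (b) holds for $h=h_v$.
\end{enumerate}
They imply
\begin{enumerate}
\item[(d)] $f_{\cS_v^{an}}=c_v-1$ for every singularity with graph $\Gamma$.
\end{enumerate}
If $h_v=0$, in particular if the link is an integral homology sphere, all four are equivalent.
\end{thm}

For a star-shaped graph, the cases $h=0$ and $h=[E_{v_0}^*]$ of (b) are the two formulae of \cite{LN}, for $\cS_M$ and for the module $\{\ell:N(\ell)\geq-1\}$.

A \emph{monomial cycle} is a combination $\mathfrak M=\sum n_uE_u^*$ over the end vertices, with $n_u\in\Z_{\geq0}$. A \emph{node} is a vertex of valency at least three.

\begin{thm}\label{thm:SQ}
Let $v$ be a node of the minimal good resolution of a splice quotient singularity. Then
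$$\Z\setminus\cS_v^{an}=\{m_v(Z_K+E_v^*-\mathfrak M)-1\ :\ \mathfrak M\text{ monomial},\ [\mathfrak M]=h_v\}.$$
In particular, $f_{\cS_v^{an}}=m_v(Z_K+E_v^*)-1-\min_{[\mathfrak M]=h_v}m_v(\mathfrak M)$.
\end{thm}

\begin{example}\label{ex:two}
No formula in terms of the graph can hold for all singularities. Take a chain with decorations $-1,-13,-1$, and attach to each $(-1)$-vertex a $(-2)$-vertex and a $(-3)$-vertex. Here $H=0$. For a node $v$, the coefficients of $E_v^*$ are $42,6,36$ on the chain and $21,14,18,12$ at the ends. So $c_v-1=55$ by \eqref{eq:ZK}. The graph supports a splice type singularity, for which $\cS_v^{an}=\langle12,14,18,21\rangle$ has Frobenius number $55$. But $55\in\cS_v^{top}=\langle6,14,21\rangle$. By Lemma \ref{lem:real} and Theorem \ref{thm:bound}, another analytic structure has a smaller Frobenius number.
\end{example}

\subsection{Monoids of rooted subtrees}
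Regard $v$ as the root of $\Gamma$. Let $\Gamma_u$ consist of $u$ and its descendants, and let $d_u$ be the number of children of $u$. Put
$$\Lambda_u=L'(\Gamma_u)/\langle E_w:w\in\Gamma_u\setminus u\rangle .$$
Let $\varepsilon_w\in\Lambda_u$ be the class of the dual cycle of $E_w$, taken in $\Gamma_u$, and let $\mu_u$ be the class of $E_u$. The coefficient $m_u$ descends to $\Lambda_u$. It is positive on each $\varepsilon_w$, and $m_u(\mu_u)=1$.

The relation $E_w=0$ says that $b_w\varepsilon_w-\sum_{w'\text{ child of }w}\varepsilon_{w'}$ equals the generator attached to the parent of $w$. Hence, if $u$ has children $w_1,\dots,w_d$ with $d\geq1$, then
\begin{equation}\label{eq:glue}
\Lambda_u=\Big(\bigoplus_i\Lambda_{w_i}\Big)\Big/\langle\mu_{w_i}-\mu_{w_j}\rangle_{i,j},
\end{equation}
and $\varepsilon_u$ is the common image of the $\mu_{w_i}$.

Let $P_u\subset\Lambda_u$ be the monoid generated by all $\varepsilon_w$, and $Q_u$ the monoid generated by those with $d_w=0$. Set
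$$\kappa_u=\sum_{w\in\Gamma_u}(d_w-1)\varepsilon_w=\sum_i\kappa_{w_i}+(d_u-1)\varepsilon_u .$$
A submonoid of $\Lambda_u$ is \emph{symmetric} if it contains exactly one of $\xi$ and $\kappa_u-\xi$ for each $\xi\in\Lambda_u$. The next lemma is the classical gluing argument of \cite{Del}, used for splice diagrams in \cite{NW2}, carried out in groups with torsion.

\begin{lemma}\label{lem:sym}
Assume that $\mu_w\in Q_w$ for each $w\in\Gamma_u\setminus u$ whose parent has at least two children. Then $Q_u$ is symmetric.
\end{lemma}
\begin{proof}
We use induction on the size of $\Gamma_u$. If $d_u=0$, then $(\Lambda_u,Q_u,\kappa_u)=(\Z,\Z_{\geq0},-1)$. If $d_u=1$, this triple is the same as that of the child.

Let $d=d_u\geq2$. For $\xi_i\in\Lambda_{w_i}$ consider the set of integers $n$ with $\xi_i-n\mu_{w_i}\in Q_{w_i}$. It is closed under decreasing $n$, because $\mu_{w_i}\in Q_{w_i}$. It is bounded above, because $m_{w_i}\geq0$ on $Q_{w_i}$. It is nonempty by symmetry, because $\kappa_{w_i}-\xi_i+n\mu_{w_i}\notin Q_{w_i}$ for $n\ll0$. Call its maximum $n_i(\xi_i)$. The symmetry of $Q_{w_i}$ reads
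$$n_i(\xi_i)+n_i(\kappa_{w_i}-\xi_i)=-1 .$$
By \eqref{eq:glue}, $\xi=\sum\xi_i$ lies in $Q_u$ if and only if $\sum n_i(\xi_i)\geq0$. For $\kappa_u-\xi=\sum(\kappa_{w_i}-\xi_i)+(d-1)\mu_{w_1}$ the corresponding sum is $-1-\sum n_i(\xi_i)$. Exactly one of the two sums is nonnegative.
\end{proof}

Call $u$ \emph{regular} if $\mu_w\in P_w$ for all $w\in\Gamma_u\setminus u$.

\begin{lemma}\label{lem:dich}
If $u$ is regular, then $P_u$ is symmetric. Otherwise $\kappa_u\in P_u$.
\end{lemma}
\begin{proof}
Let $u$ be regular. The generator of a parent is the image of $\mu_w$ for any of its children $w$. So induction from the ends gives $P_w=Q_w$ for all $w\in\Gamma_u$, and Lemma \ref{lem:sym} applies.

We prove the second claim by induction. Let $w$ be a child of a non-regular $u$. If $w$ is not regular, then $\kappa_w\in P_w$. If $w$ is regular, then $\kappa_w+\mu_w\in P_w$, since $-\mu_w\notin P_w$. In both cases $\kappa_w+\varepsilon_u\in P_u$.

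Moreover, some child $w_1$ is either not regular, or is regular with $\mu_{w_1}\notin P_{w_1}$. In the latter case $\kappa_{w_1}-\mu_{w_1}\in P_{w_1}$. Either way the image of $\kappa_{w_1}$ is in $P_u$. Hence $\kappa_u=\kappa_{w_1}+\sum_{i\geq2}(\kappa_{w_i}+\varepsilon_u)\in P_u$.
\end{proof}

The last ingredient is of a kind familiar from the gluing of rational graphs, cf.\ \cite{LT}.

\begin{lemma}\label{lem:AR}
The root $v$ is regular if and only if $\Gamma$ is almost rational at $v$.
\end{lemma}
\begin{proof}
Let $Z_w$ be the fundamental cycle of $\Gamma_w$. The condition $\mu_w\in P_w$ means that some integral anti-nef cycle of $\Gamma_w$ has $E_w$-coefficient $1$, that is, $m_w(Z_w)=1$.

Suppose that $\Gamma$ becomes rational after increasing $b_v$, and let $u$ be the parent of $w$. In the new graph $1\leq\chi(Z_w+E_u)=\chi(Z_w)+1-m_w(Z_w)$. As $\chi(Z_w)\leq1$, we get $m_w(Z_w)=1$.

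Conversely, let $v$ be regular. Take an effective cycle on $\Gamma\setminus v$ meeting every $E_w$, $w\neq v$, negatively. Its sum with $E_v$ is anti-nef once $b_v$ is large. So after increasing $b_v$ we have $m_u(Z_u)=1$ for all $u$, including $u=v$. We claim that $\chi(y)\geq\max\{1,m_u(y)\}$ for each integral $y>0$ supported on $\Gamma_u$. For $u=v$ this gives rationality.

We use induction on the size of $\Gamma_u$, and then on $k=m_u(y)$. Write $y=kE_u+\sum y_i$, with $y_i$ supported on $\Gamma_{w_i}$. If $k=0$, then $\chi(y)=\sum\chi(y_i)\geq1$. If $k=1$, then $\chi(y)=1+\sum(\chi(y_i)-m_{w_i}(y_i))\geq1$. If $k\geq2$, put $y'=\min\{y,Z_u\}$ and $y''=y-y'$. A curve $E_w$ in the support of $y''$ is not in the support of $Z_u-y'$, so $(y',E_w)\leq(Z_u,E_w)\leq0$. Thus $\chi(y)=\chi(y')+\chi(y'')-(y',y'')\geq1+(k-1)$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:AR}}\label{ss:pfAR}
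The map $l'\mapsto([l'],m_v(l'))$ embeds $\Lambda_v$ in $H\times\mathbb Q$. It sends $P_v$ onto the set of pairs $(h,t)$ with $t\in\cS_{v,h}$. By \eqref{eq:ZK} it sends $\kappa_v$ to $(h_v,\,m_v(Z_K+E_v^*)-1)$.

Assume (a). By Lemmas \ref{lem:dich} and \ref{lem:AR} the monoid $P_v$ is symmetric. So for $t\in m_v(s_h)+\Z$,
$$t\notin\cS_{v,h}\ \Longleftrightarrow\ m_v(Z_K+E_v^*)-1-t\in\cS_{v,h_v-h}.$$
The least element of the last set is $m_v(s_{h_v-h})$. This proves (b), and hence (c). The case $h=0$ together with Theorem \ref{thm:bound} gives (d).

If (a) fails, the same lemmas give $\kappa_v\in P_v$, that is, $m_v(Z_K+E_v^*)-1\in\cS_{v,h_v}$. Since $s_0=0$, (c) fails. If also $h_v=0$, then $c_v-1\in\cS_v^{top}$, and (d) fails by Lemma \ref{lem:real}. \qed

\subsection{The proof of Theorem \ref{thm:SQ}}
We use two properties of splice quotients.

First, the graph satisfies the monomial condition \cite{Okuma}, \cite[\S13]{NW1}. For each node $u$ and each component $\Gamma'$ of $\Gamma\setminus u$, there is a monomial cycle $\mathfrak M$ involving only ends from $\Gamma'$ such that $\mathfrak M-E_u^*$ is integral and supported on $\Gamma'$.

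Second, the exceptional parts of the divisors of functions are exactly the minima of finitely many integral monomial cycles \cite[Theorem 7.1.2]{Nsplice}. So $\cS_v^{an}$ is the set of $E_v$-coefficients of the integral monomial cycles. In the embedding of \ref{ss:pfAR}, this says $\cS_v^{an}=\{\ell:(0,\ell)\in Q_v\}$.

Suppose that the parent $u$ of $w$ has at least two children. Then $u$ is a node. Take $D=\mathfrak M-E_u^*$ as above, with $\Gamma'=\Gamma_w$. We have $m_w(D)=(D,E_u)=1$, so the class of $D$ in $\Lambda_w$ is $\mu_w$. On $\Gamma_w$ the cycle $D$ has the same intersection numbers as $\mathfrak M$, so $\mu_w\in Q_w$. By Lemma \ref{lem:sym}, $Q_v$ is symmetric. Thus $\ell\notin\cS_v^{an}$ if and only if $\kappa_v-(0,\ell)\in Q_v$, which is the assertion. \qed

\section{The classification of the semigroups $\cS_M$}

\subsection{}
Call a pair of nonempty lists of positive integers $(a_1,\dots,a_r;\,a'_1,\dots,a'_s)$ an \emph{integral factorial ratio} if $\sum a_i=\sum a'_j$ and
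$$\frac{(a_1n)!\cdots(a_rn)!}{(a'_1n)!\cdots(a'_sn)!}\in\Z\qquad\text{for all }n\geq1 .$$
By Landau's criterion \cite{Landau}, see also \cite{Bober}, these conditions are equivalent to
\begin{equation}\label{eq:Landau}
\textstyle\sum_i\fl{a_ix}\geq\sum_j\fl{a'_jx}\qquad\text{for all }x\in\R .
\end{equation}

\begin{thm}\label{thm:class}
For a numerical semigroup $S\neq\Z_{\geq0}$ the following are equivalent:
\begin{enumerate}
\item[(a)] $S$ is representable;
\item[(b)] $S$ is a quotient of a strongly flat semigroup;
\item[(c)] for every integral factorial ratio with all $a'_j\in S$, at least one $a_i$ is in $S$.
\end{enumerate}
\end{thm}

For binomial coefficients, (c) says only that $S$ is closed under addition. The equivalence of (a) and (b) is a small refinement of \cite{BL}, and the perturbation of the legs below follows that paper. The new point is (c).

\subsection{Sums of floor functions}
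Let $\cN$ be the set of functions $N(\ell)=\sum_i\fl{\ell x_i}$, where $(x_i)$ is a finite list of real numbers. It is closed under addition and contains the functions \eqref{eq:N}. Its members are superadditive. We say that $N$ \emph{fits} $S$ on a set $W$ if, for $\ell\in W$, one has $N(\ell)\geq0$ exactly when $\ell\in S$.

\begin{lemma}\label{lem:fit}
If $S\neq\Z_{\geq0}$ and some $N\in\cN$ fits $S$ on $[1,f_S]$, then $S=\cS_M$ for some $M$ with pairwise coprime $\alpha_i$.
\end{lemma}
\begin{proof}
Put $f=f_S$. Add to $N$ enough copies of $\fl{\ell/(f+1)}$, and at least three, to make it nonnegative on $[f+1,2f+1]$. By superadditivity it now fits $S$ on $\Z_{\geq0}$. Also $\sum x_i\geq N(f+1)/(f+1)\geq0$.

Replace the $x_i$ by slightly larger non-integral fractions with distinct prime denominators. This keeps the values on $[1,f]$, decreases no value at a positive integer, and makes $\sum x_i>0$. Writing $x_i=n_i-\omega_i/\alpha_i$ with $0<\omega_i<\alpha_i$, and $b_0=\sum n_i$, we reach the form \eqref{eq:N}.
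\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Let the $\alpha_i$ be pairwise coprime, let $G$ be their strongly flat semigroup, and let $x_i\in\alpha_i^{-1}\Z$ with $n:=\alpha\sum x_i>0$. Every positive integer $n$ occurs in this way. The identity $n\ell=\alpha N(\ell)+\sum\alpha\{\ell x_i\}$ is the expression \eqref{eq:nf} of $n\ell$. Hence $G/n=\{\ell:N(\ell)\geq0\}$, and (a)$\Leftrightarrow$(b) follows from Lemma \ref{lem:fit}.

By \eqref{eq:Landau}, $\sum N(a_i)\geq\sum N(a'_j)$ for all $N\in\cN$. This gives (a)$\Rightarrow$(c).

Suppose that $S$ is not representable. The vectors $z(x)=(\fl{\ell x})_{1\leq\ell\leq f_S}$ generate a rational polyhedral cone, because $z(x\pm1)=z(x)+z(\pm1)$ and $z$ takes finitely many values on $[0,1)$. Consider the polyhedron
$$\{z\ :\ z_\ell\geq0\text{ for }\ell\in S,\quad z_\ell\leq-1\text{ for }\ell\notin S\}.$$
It misses the cone. Otherwise they would share a rational point, and a multiple of that point would come from a function in $\cN$ fitting $S$ on $[1,f_S]$.

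By Farkas' lemma there is an integral linear form $\sum k_\ell z_\ell$ which is nonnegative on the cone and negative on the polyhedron. Then $k_\ell\leq0$ on $S$, and $k_\ell\geq0$ on the gaps, with at least one $k_\ell>0$. Evaluating at $z(\pm1)$ gives $\sum k_\ell\ell=0$. List each gap $\ell$ exactly $k_\ell$ times among the $a_i$, and each $\ell\in S\cap[1,f_S]$ exactly $-k_\ell$ times among the $a'_j$. These lists satisfy \eqref{eq:Landau} and violate (c).
\end{proof}

Since $z$ jumps only at fractions with denominator at most $f_S$, the proof also shows that representability is decided by a linear program with $O(f_S^2)$ variables.

\section{How many semigroups are representable?}\label{s:dens}

\subsection{}
The \emph{density} of a family of numerical semigroups is the limit, as $g\to\infty$, of its proportion among all numerical semigroups of genus $g$.

We use a refinement of the types of Zhao \cite{Zhao}. A \emph{type} is a triple $T=(k,A,B)$ with $k\geq1$ and sets of integers $A,B\subset[0,k]$ such that
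$$0\in A,\qquad(A+A)\cap[0,k]\subset B,\qquad k\notin B .$$
A semigroup $S$ of multiplicity $m$ has type $T$ if $m>k$, $f_S=2m+k$, and
$$S\cap[m,m+k]=m+A,\qquad S\cap[2m,2m+k]=2m+B .$$
Each $S$ with $2m<f_S<3m$ has exactly one type. Put $w(T)=3k+2-|A|-|B|$.

We call $T$ \emph{admissible} if there is a finite list of pairs $(\theta_i,x_i)\in\R^2$ such that, for $0\leq j\leq k$,
\begin{equation}\label{eq:adm}
\textstyle\sum_i\fl{\theta_i+jx_i}\geq0\Leftrightarrow j\in A,\qquad
\sum_i\fl{2\theta_i+jx_i}\geq0\Leftrightarrow j\in B .
\end{equation}

\begin{thm}\label{thm:dens}
Let $\varphi=(1+\sqrt5)/2$.
\begin{enumerate}
\item[(a)] The representable semigroups have density
$$\varrho=\frac{1+\sum_{T\text{ admissible}}\varphi^{-w(T)}}{1+\sum_T\varphi^{-w(T)}},\qquad\text{and}\qquad0<\varrho<1 .$$
\item[(b)] There is a family of positive density none of whose members is $\cS_{v_0}^{an}$ for any analytic structure on any graph as in \ref{ss:rep}.
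\item[(c)] The finite intersections of representable semigroups have density $1$. In particular, representability is not preserved by intersections.
\end{enumerate}
\end{thm}

\subsection{A local--global principle}

\begin{prop}\label{prop:LG}
Let $S\neq\Z_{\geq0}$ have multiplicity $m$.
\begin{enumerate}
\item[(a)] If $f_S<2m$, then $S$ is representable.
\item[(b)] If $S$ is representable and has type $T$, then $T$ is admissible.
\item[(c)] For each admissible $T$, all but finitely many semigroups of type $T$ are representable.
\end{enumerate}
\end{prop}
\begin{proof}
For (b) take $\theta_i=mx_i$.

We prove (c). Only finitely many semigroups of type $T$ have a given multiplicity, so we may take $m$ large, and in particular $m\geq2k^2$. Put $\lambda^+(\ell)=\fl{\ell/m}$ and $\lambda^-(\ell)=\fl{-\ell/(2m-1)}$. The sum $\lambda^++\lambda^-$ equals $-1$ on $[1,m)$ and $0$ on $[m,3m)$.

For each pair in \eqref{eq:adm} choose $x_i'\in[x_i,x_i+1/m)$ with $n_i:=mx_i'-\theta_i\in\Z$. The floor function is right continuous. So for $m$ large and $0\leq j\leq k$,
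$$\fl{(m+j)x_i'}=n_i+\fl{\theta_i+jx_i},\qquad\fl{(2m+j)x_i'}=2n_i+\fl{2\theta_i+jx_i}.$$
We cancel the terms $n_i$ and $2n_i$ by adding copies of $\lambda^+$ or $\lambda^-$ to $\sum\fl{\ell x_i'}$. This gives $N\in\cN$ fitting $S$ on $[m,m+k]\cup[2m,2m+k]$.

For $k<t<m$ put $q=\fl{m/t}\geq1$, and define two members of $\cN$:
$$U_t(\ell)=\Big\lfloor\frac{(q+1)\ell}{m+t}\Big\rfloor+q\lambda^-(\ell),\qquad
D_t(\ell)=\Big\lfloor\frac{-\ell}{m+t-1}\Big\rfloor+\lambda^+(\ell).$$
We claim that both vanish on $[m,m+t)\cup[2m,2m+k]$, while $U_t(m+t)=1$ and $D_t(m+t)=-1$. For $D_t$ this follows from $m+t<2m$ and $2m+k\leq2(m+t-1)$. For $U_t$ it follows from
$$(q+1)m\geq q(m+t),\qquad(q+1)(2m+k)<(2q+1)(m+t).$$
The first inequality is $m\geq qt$. The second is $m+(q+1)k<(2q+1)t$. Since $m<(q+1)t$, it holds as soon as $k\leq q(t-k)$. This is clear if $t\geq2k$. If $t<2k$, it holds because $m\geq2k^2$ gives $q\geq k$.

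Now for $t=k+1,\dots,m-1$, in this order, add copies of $U_t$ or $D_t$ until $N$ fits $S$ at $m+t$. This does not disturb the values already arranged. Finally add copies of $\lambda^++\lambda^-$ until $N<0$ on $[1,m)$, and apply Lemma \ref{lem:fit}.

For (a), start from $N=0$ and repeat the last two paragraphs with $k=0$. No lower bound on $m$ is needed, and the resulting function fits $S$ on $[1,2m]$.
\end{proof}

\subsection{A forbidden type}

\begin{lemma}\label{lem:rand}
There is a nonempty finite set $I$ of integers $\geq3$, any two of which differ by at least $3$, such that for all $\theta,x\in\R$
\begin{equation}\label{eq:rand}
\frac14\sum_{j=\pm1,\pm2}\fl{2\theta+jx}\ \geq\ \frac1{|I|}\sum_{i\in I}\big(\fl{\theta+ix}+\fl{\theta-ix}\big).
\end{equation}
\end{lemma}
\begin{proof}
We look for $I\subset[1,14n]$ with $|I|=n$. Put $t=\{2\theta\}$ and
$$R=\{i\in[1,14n]\cap\Z\ :\ \{\theta+ix\}\leq t\}.$$
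The sum $\fl{\theta+ix}+\fl{\theta-ix}$ equals $\fl{2\theta}$ if $i\in R$, and $\fl{2\theta}-1$ otherwise.

Let $\|\cdot\|$ be the distance to $\Z$. The sum $\fl{2\theta+jx}+\fl{2\theta-jx}$ is always at least $2\fl{2\theta}-1$, and it is at least $2\fl{2\theta}$ if $\|jx\|\leq t$. Let $\nu$ be the number of $j\in\{1,2\}$ with $\|jx\|>t$. Then \eqref{eq:rand} follows from
\begin{equation}\label{eq:need}
|I\cap R|\leq(1-\nu/4)\,n .
\end{equation}

Form $I$ by choosing one integer uniformly and independently from each block $[14s-11,14s]$, $1\leq s\leq n$. The set $R$ depends only on $(\theta,x)$ modulo $\Z^2$. It is constant on each face of the arrangement of the $O(n^2)$ lines $\theta\pm ix\in\Z$, $2\theta\in\Z$ which meet the unit square. So there are $O(n^4)$ possible sets $R$. For each of them, Hoeffding's inequality \cite{Hoef} says that $|I\cap R|$ exceeds its mean by more than $n/6$ with probability at most $\exp(-n/18)$. For large $n$ we can therefore choose $I$ so that this happens for no $R$.

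If $\|jx\|>t$, then no two elements of $R$ differ by $j$. Hence $R$ contains at most $6$ of the $12$ integers of a block if $\nu=1$, and at most $4$ if $\nu=2$. This gives $|I\cap R|\leq2n/3$ and $|I\cap R|\leq n/2$, respectively. So \eqref{eq:need} holds, the case $\nu=0$ being trivial.
\end{proof}

Put $r=\max I$, and define $T_0=(k,A,B)$ by
$$k=2r+2,\qquad A=\{r\pm i:i\in I\},\qquad B=[0,k]\setminus\{2r\pm1,2r\pm2\}.$$
This is a type, since $\pm i\pm i'\notin\{\pm1,\pm2\}$ for $i,i'\in I$.

\begin{prop}\label{prop:forb}
No semigroup of type $T_0$ is $\cS_{v_0}^{an}$ for a singularity whose graph is as in \ref{ss:rep}.
\end{prop}
\begin{proof}
Suppose that $S$ is such a semigroup, of multiplicity $m$, and put $a=m+r$. Then $a\pm i\in S$, so $N(a\pm i)\geq0$ for $i\in I$. Apply \eqref{eq:rand} with $\theta=ax$ to each term $\fl{\ell x}$ of $N$, and add. This gives $\sum_{j=\pm1,\pm2}N(2a+j)\geq0$. But $2a\pm1$ and $2a\pm2$ are the four largest gaps of $S$, so the same sum is at most $-4$ by Lemma \ref{lem:tail}.
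\end{proof}

\subsection{Some admissible types}

\begin{lemma}\label{lem:irr}
Let $0\in A\subset[0,k]\setminus\{k/2\}$, and suppose that $A$ contains exactly one of $j$ and $k-j$ for each integer $j\neq k/2$ in $[0,k]$. Then $(k,A,[0,k-1])$ is an admissible type.
\end{lemma}
\begin{proof}
The vectors $z(\theta,x)=\big((\fl{\theta+jx})_j,(\fl{2\theta+jx})_j\big)$ generate a rational polyhedral cone in $\R^{2k+2}$. It contains the linear space of the vectors $\bar z(\theta,x)=\big((\theta+jx)_j,(2\theta+jx)_j\big)$. It suffices to find a point of the cone whose coordinates are nonzero and have the signs required by \eqref{eq:adm}. Indeed, a multiple of a nearby rational point of the cone is then a sum of vectors $z(\theta_i,x_i)$.

Put $\psi(y)=1/2-\{y\}$. For irrational $y$ and small $\epsilon>0$ consider the point
$$z(-ky-\epsilon,2y)-\bar z(-ky-1/2,2y)$$
of the cone. Its first block has entries $\psi((2j-k)y)$ for $j\neq k/2$, and $-1/2$ for $j=k/2$. Its second block has entries $1-\{2(j-k)y\}>0$ for $j<k$, and $0$ for $j=k$.

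The functions $\psi(ny)$, $1\leq n\leq k$, have mean zero on $[0,1]$. They are linearly independent, as one sees from the jump at $1/n$ for the largest $n$ involved. So there is a positive weight $1+\sum t_n\psi(ny)$, with small $t_n$, against which their integrals have any prescribed nonzero signs. Since $\psi(-ny)=-\psi(ny)$ for irrational $y$, we can choose the weight so that the integral of the above point has the required signs in the first block. Subtracting $\bar z(\delta,0)$ for a small $\delta>0$ makes the last coordinate negative and keeps all other signs.
\end{proof}

\subsection{The proof of Theorem \ref{thm:dens}}
The count by types follows \cite{Zhao}. The semigroups of type $T$ and multiplicity $m$ correspond to arbitrary sets of gaps among the $n=m-k-1$ integers strictly between $m+k$ and $2m$. The genus is $n+w(T)$ plus the number of these gaps. So for $g\geq w(T)$ the number of semigroups of type $T$ and genus $g$ is the Fibonacci number
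$$\sum_{n\geq0}\binom{n}{g-w(T)-n}=F_{g-w(T)+1},$$
and there are none for smaller $g$. Likewise there are $F_{g+1}$ semigroups of genus $g$ with $f_S<2m$. The ratio of the two counts is at most $\varphi^{1-w(T)}$, and it tends to $\varphi^{-w(T)}$.

Zhai \cite{Zhai} proved that the number of numerical semigroups of genus $g$ is asymptotic to a positive constant times $\varphi^g$, and that those with $f_S<3m$ have density $1$. The first statement gives $\Omega:=1+\sum_T\varphi^{-w(T)}<\infty$. By the second statement and dominated convergence, the class $f_S<2m$ has density $1/\Omega$, and the class of type $T$ has density $\varphi^{-w(T)}/\Omega$.

These densities add up to $1$. Hence a family which meets each class in a finite or cofinite set has a density, namely the total density of the classes in which it is cofinite. Proposition \ref{prop:LG} now gives the formula for $\varrho$, and $\varrho\geq1/\Omega>0$. Proposition \ref{prop:forb} gives (b), and therefore $\varrho<1$.

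For (c), fix a type $T=(k,A,B)$ and let $S$ have type $T$ and large multiplicity $m$. It suffices to find, for each gap $a$ of $S$, a representable semigroup which contains $S$ and not $a$. If $a<2m$, take $S\cup\Z_{>a}$ and use Proposition \ref{prop:LG}(a). If $a=2m+j$, then $j\notin A+A$. So $A\cap[0,j]$ extends to a set $A'$ as in Lemma \ref{lem:irr}, with $j$ in place of $k$. The semigroup
$$\{0\}\cup(m+A')\cup(\Z_{>m+j}\setminus\{a\})$$
contains $S$ and has the admissible type $(j,A',[0,j-1])$. For large $m$ it is representable by Proposition \ref{prop:LG}(c). \qed

\section{Two problems}

\subsection{}
Theorem \ref{thm:dens} expresses $\varrho$ as a quotient of two convergent series, but we have not evaluated it.

\begin{question}
What is the numerical value of $\varrho$, and what is the least $k$ in a non-admissible type?
\end{question}

Our obstruction uses the special form \eqref{eq:N}, and it does not apply to the other graphs covered by Theorem \ref{thm:AR}.

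\begin{question}
Which numerical semigroups are of the form $\cS_v^{top}$ for a graph almost rational at $v$?
\end{question}

\end{document}
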